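\documentclass{amsart}

\usepackage[a4paper,hmargin=2.8cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrn}{\mathbb{R}^{n+1}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Sg}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

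\title[Anisotropic stability via truncated parallels]{Anisotropic stable hypersurfaces in convex cones via truncated parallels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rosales proved that a compact, connected, immersed hypersurface with free boundary in a convex solid cone lies in a homothetic copy of the Wulff shape if it is stable for an anisotropic area under a volume constraint. We give a short proof that needs no second variation formula. We move the hypersurface along straight lines and discard the part that leaves the cone.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns second order minima of an \emph{anisotropic area} at fixed volume. A smooth strictly convex body $K\subset\rrn$ with support function $h_K$ assigns to a hypersurface $\Sg$ with unit normal $N$ the energy $A_K(\Sg):=\int_\Sg h_K(N)\,d\Sg$. The hypersurface $\ptl K$ is the \emph{Wulff shape} of this energy. The unit ball gives the usual area.

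Barbosa and do Carmo~\cite{bdc} showed that closed hypersurfaces which are stable for the usual area are round spheres. Wente~\cite{wente} found a more direct argument, in which $\Sg$ is compared with its parallel hypersurfaces, rescaled to have the original volume. Palmer~\cite{palmer} carried Wente's argument over to $A_K$ by using the anisotropic parallels $x+t\,N_K$, where $x$ is the immersion and $N_K:=\nabla h_K(N)$. Winklmann~\cite{winklmann} gave another proof.

For hypersurfaces with boundary in a container, parallels have been used when the walls are flat, by Choe and Koiso~\cite{choe-koiso} and by Koiso~\cite{koiso}. Guo and Xia~\cite{guo-xia} treated anisotropic capillary hypersurfaces in a half-space through the second variation. In a convex cone the stable hypersurfaces for the usual area were classified by Ritor\'e and Rosales~\cite{rr}. The anisotropic result is due to Rosales~\cite[Thm.~4.7]{rosales}, and it is the one we reprove, as Theorem~\ref{th:main}:
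\begin{quotation}
\emph{Let $\Sg$ be a compact, connected, two-sided hypersurface immersed in a convex solid cone $\cc$, with boundary in $\ptl\cc\setminus\{0\}$. If $\Sg$ is anisotropic stable, then it lies in a homothetic copy of $\ptl K$.}
\end{quotation}
For embedded $\Sg$, Jia, Wang, Xia and Zhang~\cite{jwxz} later reached this conclusion from stationarity alone, by a Heintze--Karcher inequality. Their argument uses the region enclosed by $\Sg$, so it does not cover immersions.

When $\ptl\cc$ is curved, the boundary of a parallel hypersurface may leave $\ptl\cc$. For this reason \cite{rosales} replaces straight lines by the trajectories of a vector field tangent to $\ptl\cc$. One must then differentiate the normal, the area and the volume twice along an accelerated motion, express a boundary term through the contact angle and the second fundamental form of $\ptl\cc$, and differentiate the rescaling factor twice. The later work~\cite{rosales2} on convex domains also rests on a second variation formula.

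We keep the straight lines. Let $H_K$ be the constant anisotropic mean curvature of $\Sg$, and consider the dilated parallels
\[
x+t\,W,\qquad W:=N_K+H_K\,x.
\]
They have the same normal as $x$, and their Jacobian is $1-\frac{t^2}{2}\tr(dW^2)+O(t^3)$. Their boundary points move in supporting hyperplanes of $\cc$, so they never enter $\cc$. We can therefore restore the boundary condition by \emph{cutting off} the strip that lies outside the cone. This can only lower the area. The strip has area $O(t^2)$, and it follows that the volume changes by $O(t^3)$. Stability then forces $dW=0$, which is the theorem.

The family $x+t\,W$ is that of Wente and Palmer up to normalization, and $\ip{W,N}$ is the test function of \cite{bdc,winklmann}. The Jacobian of the parallels also underlies the Heintze--Karcher argument in~\cite{jwxz}. Our contribution is the observation that cutting turns this family into an admissible test variation, after which none of the computations listed above is needed.

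Section~\ref{sec:prelimi} fixes the definitions. Section~\ref{sec:first} contains the first variation and its consequences, which are standard and are proved for completeness. The cutting lemma and the proof of the theorem are in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelimi}

As in \cite{rosales}, a \emph{smooth strictly convex body} is a compact convex set $K\subset\rrn$, with $0$ in its interior, whose boundary is smooth and whose Gauss map is a diffeomorphism. Its support function $h_K(w):=\max_{z\in K}\ip{z,w}$ is then smooth, positive and $1$-homogeneous on $\rrn\setminus\{0\}$. For a unit vector $w$, the gradient $\nabla h_K(w)$ is the point of $\ptl K$ with outer normal $w$, and the Hessian $\nabla^2h_K(w)$ restricts to a positive definite endomorphism of $w^\bot$. See \cite[Sects.~1.7 and 2.5]{schneider}.

Let $\cc\subset\rrn$ be the open cone with vertex $0$ over a smooth domain of $\sph^n$. Throughout, $\Sg$ is a compact connected $n$-manifold, and $x:\Sg\to\rrn$ is a smooth immersion with unit normal $N$ such that
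\begin{equation}
\label{eq:adm}
x(\Sg\setminus\ptl\Sg)\subset\cc,\qquad x(\ptl\Sg)\subset\ptl\cc\setminus\{0\}.
\end{equation}
We allow $\ptl\Sg=\emptyset$. We identify $T_p\Sg$ with $N(p)^\bot$, so that $dx=\Id$, and we write $\nu$ for the inner unit conormal of $\ptl\Sg$. Note that the position vector $x$ is tangent to $\ptl\cc$ along $\ptl\Sg$.

The \emph{anisotropic normal} is $N_K:=\nabla h_K(N)$. It takes values in $\ptl K$, and
\[
\var_K:=h_K(N)=\ip{N_K,N}>0.
\]
Its differential $dN_K=\nabla^2h_K(N)\circ dN$ is an endomorphism of $T_p\Sg$. As the product of a positive definite symmetric map and a symmetric map, it is diagonalizable over $\rr$. The \emph{anisotropic mean curvature}, the \emph{anisotropic area} and the \emph{algebraic volume} are
\[
H_K:=-\frac{\tr(dN_K)}{n},\qquad A_K(\Sg):=\int_\Sg\var_K\,d\Sg,\qquad V(\Sg):=\frac{1}{n+1}\int_\Sg\ip{x,N}\,d\Sg.
\]

An \emph{admissible variation} is a smooth family of immersions $x_t:\Sg\to\rrn$, defined for small $|t|$, which satisfy \eqref{eq:adm} and have $x_0=x$. Its velocity $X:=\ptl_tx_t|_{t=0}$ is tangent to $\ptl\cc$ along $\ptl\Sg$. We extend $N$ continuously in $t$, and write $A_K(t)$ and $V(t)$ for the area and the volume of $x_t$. We call $\Sg$ \emph{anisotropic stationary} if $A_K'(0)=0$ for every admissible variation with constant volume. It is \emph{anisotropic stable} if, in addition, $A_K''(0)\geq0$ for all of them.

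\begin{remark}
In \cite{rosales} variations are described by flows of $\rrn$ that preserve $\ptl\cc$ and $0$. If $\Sg$ is embedded, every variation used below is induced by such a flow, by isotopy extension. If $\Sg$ has self-intersections, each sheet is allowed to move separately, as in~\cite{bdc}. This is also how flows are used in \cite{rosales}, where the velocity is prescribed to be $N_K$, or to have an arbitrary normal component of mean zero, along the immersion.
\end{remark}

\section{The first variation of the anisotropic area}
\label{sec:first}

The results of this section go back to \cite{bdc} and to Koiso and Palmer~\cite{koiso-palmer}. They do not need $\cc$ to be convex. At a point of $\ptl\Sg$ we set
\[
\omega(X,Y):=\ip{X,\nu}\ip{Y,N}-\ip{X,N}\ip{Y,\nu}.
\]
This is the determinant of the projections of $X$ and $Y$ onto the plane $(T\ptl\Sg)^\bot$. The hyperplane $T\ptl\cc$ contains $T\ptl\Sg$, so it is the preimage of a line in that plane. Hence
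\begin{equation}
\label{eq:omega}
Y\in T\ptl\cc\quad\Longleftrightarrow\quad\omega(X,Y)=0\ \text{ for all }X\in T\ptl\cc.
\end{equation}

\begin{lemma}
\label{lem:first}
For an admissible variation with velocity $X$, and $u:=\ip{X,N}$, we have
\[
A_K'(0)=-\int_\Sg nH_K\,u\,d\Sg-\int_{\ptl\Sg}\omega(X,N_K)\,d(\ptl\Sg),\qquad V'(0)=\int_\Sg u\,d\Sg.
\]
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be a local orthonormal frame of $\Sg$. Let $M_t$ be the cross product of the vectors $dx_t(e_i)$, with the sign that gives $M_0=N$. Then $A_K(t)=\int_\Sg h_K(M_t)\,d\Sg$ and $(n+1)V(t)=\int_\Sg\ip{x_t,M_t}\,d\Sg$. By multilinearity, the derivative of $M_t$ at $t=0$ is
\[
M'=(\divv_\Sg X)\,N-\sum_{i=1}^n\ip{dX(e_i),N}\,e_i.
\]
Let $Y$ be either $N_K$ or $x$, so that $dY$ takes tangent values. The field $T:=\ip{Y,N}X-uY$ is tangent to $\Sg$ (for $Y=N_K$ and $X=x$ it is the field in \cite[Prop.~4.1]{jwxz}). When we expand its divergence, the two terms containing $dN$ cancel by symmetry, and we are left with
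\[
\divv_\Sg T=\ip{Y,N}\divv_\Sg X-\ip{dX(Y^\top),N}-u\divv_\Sg Y=\ip{Y,M'}-u\divv_\Sg Y,
\]
where $Y^\top$ is the tangent part of $Y$. Since $\ip{T,\nu}=\omega(X,Y)$, the divergence theorem gives
\[
\int_\Sg\ip{Y,M'}\,d\Sg=\int_\Sg u\divv_\Sg Y\,d\Sg-\int_{\ptl\Sg}\omega(X,Y)\,d(\ptl\Sg).
\]
For $Y=N_K$ the left side is $A_K'(0)$. For $Y=x$ it is $(n+1)V'(0)-\int_\Sg u\,d\Sg$, while $\divv_\Sg x=n$ and $\omega(X,x)=0$ by \eqref{eq:omega}.
\end{proof}

\begin{proposition}
\label{prop:stationary}
Suppose that $\Sg$ is anisotropic stationary.
\begin{itemize}
\item[(i)] $H_K$ is constant, and $A_K(\Sg)+(n+1)H_KV(\Sg)=0$. In particular $H_K\neq0$.
\item[(ii)] Along $\ptl\Sg$, the vector $N_K$ is tangent to $\ptl\cc$, and $\Sg$ is transversal to $\ptl\cc$.
\item[(iii)] If $\Sg$ is stable, then $A_K''(0)\geq0$ for every admissible variation with $V(t)=V(0)+O(t^3)$.
\end{itemize}
\end{proposition}

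\begin{proof}
Fix $\eta\in C_0^\infty(\Sg\setminus\ptl\Sg)$ with $\int_\Sg\eta\,d\Sg=1$. Given an admissible variation $x_t$, let $a(t,s)$ and $v(t,s)$ be the area and the volume of $x_t+s\,\eta N$. As $\ptl_sv(0,0)=1$, the implicit function theorem gives a smooth $s(t)$ with $s(0)=0$ and $v(t,s(t))=V(0)$. The variation $x_t+s(t)\,\eta N$ is admissible and has constant volume. If $V(t)=V(0)+O(t^3)$, then $s(t)=O(t^3)$, so $a(t,s(t))=A_K(t)+O(t^3)$. This proves (iii). In general $s'(0)=-V'(0)$, and stationarity yields
\begin{equation}
\label{eq:lagrange}
A_K'(0)=c\,V'(0),
\end{equation}
where $c:=\ptl_sa(0,0)$ does not depend on the variation.

Apply \eqref{eq:lagrange} and Lemma~\ref{lem:first} to $x+t\,uN$, with $u\in C_0^\infty(\Sg\setminus\ptl\Sg)$ arbitrary. We get $-nH_K=c$. For the dilations $(1+t)\,x$, equation \eqref{eq:lagrange} reads $nA_K(\Sg)=c\,(n+1)V(\Sg)$. This proves (i).

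Now \eqref{eq:lagrange} says that $\int_{\ptl\Sg}\omega(X,N_K)\,d(\ptl\Sg)=0$ for every admissible variation. Take $p\in\ptl\Sg$ and $w\in T_{x(p)}\ptl\cc$. Extend $w$ to a vector field tangent to $\ptl\cc$, multiply it by a bump function concentrated at $x(p)$, and let its flow move only the sheet of $\Sg$ through $p$. Shrinking the bump gives $\omega(w,N_K(p))=0$. By \eqref{eq:omega}, $N_K(p)$ is tangent to $\ptl\cc$. It is not tangent to $\Sg$ because $\var_K>0$, and (ii) follows.
\end{proof}

\section{Stable hypersurfaces in convex solid cones}
\label{sec:main}

Convexity is used only in the next lemma. It says that moving $\Sg$ along straight lines, and keeping what stays in the cone, is an admissible variation.

\begin{lemma}
\label{lem:cut}
Suppose that $\cc$ is convex and that $\Sg$ is transversal to $\ptl\cc$. Let $W:\Sg\to\rrn$ be smooth and tangent to $\ptl\cc$ along $\ptl\Sg$, and set
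\[
\Sg_t:=\{p\in\Sg\,;\,x(p)+t\,W(p)\in\overline{\cc}\}.
\]
Then $\Sg\setminus\Sg_t$ has area $O(t^2)$. Moreover, for small $|t|$ there are diffeomorphisms $\psi_t:\Sg\to\Sg_t$, smooth in $t$ and with $\psi_0=\Id$, such that $(x+t\,W)\circ\psi_t$ is an admissible variation.
\end{lemma}

\begin{proof}
Take a collar $\ptl\Sg\times[0,\delta)$ of $\ptl\Sg$ with coordinates $(q,r)$, and extend $x$ and $W$ smoothly to $r>-\delta$. Let $b$ be the signed distance to $\ptl\cc$, positive in $\cc$. It is smooth near $x(\ptl\Sg)$. Define
\[
f(q,r,t):=b\big(x(q,r)+t\,W(q,r)\big).
\]
At $r=t=0$ we have $f=0$ and, by transversality, $\ptl_rf>0$. After shrinking $\delta$, the implicit function theorem gives a smooth function $\rho(q,t)$, with $\rho(q,0)=0$, such that $f$ has the sign of $r-\rho(q,t)$ for small $|t|$.

The point $x(q,0)+t\,W(q,0)$ lies in a tangent hyperplane of $\ptl\cc$, and this hyperplane misses $\cc$ by convexity. Hence $f(q,0,t)\leq0$, that is, $\rho\geq0$. Thus $\rho(q,\cdot)$ has a minimum at $t=0$, and $\rho=O(t^2)$ uniformly in $q$. The complement of the collar is compact, so its image stays in $\cc$ for small $|t|$. Therefore $\Sg\setminus\Sg_t=\{0\leq r<\rho(q,t)\}$, which has area $O(t^2)$. Finally, choose $\chi\in C_0^\infty([0,\delta))$ with $\chi(0)=1$. Put $\psi_t(q,r):=(q,r+\chi(r)\rho(q,t))$ on the collar and $\psi_t:=\Id$ elsewhere.
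\end{proof}

\begin{theorem}[Rosales]
\label{th:main}
Let $\cc\subset\rrn$ be a convex solid cone over a smooth domain of $\sph^n$, and let $K$ be a smooth strictly convex body. Let $x:\Sg\to\overline{\cc}$ be a compact, connected, two-sided immersed hypersurface satisfying \eqref{eq:adm}. If $\Sg$ is anisotropic stable, then there is $p_0\in\rrn$ such that
\[
x(\Sg)\subset p_0+\la\,(\ptl K),\qquad\text{where }\ \la=\frac{(n+1)\,V(\Sg)}{A_K(\Sg)}\neq0.
\]
\end{theorem}

\begin{proof}
Let $W:=N_K+H_K\,x$. By Proposition~\ref{prop:stationary}, $W$ is tangent to $\ptl\cc$ along $\ptl\Sg$, and
\begin{equation}
\label{eq:mean}
\int_\Sg\ip{W,N}\,d\Sg=A_K(\Sg)+(n+1)H_KV(\Sg)=0.
\end{equation}
Since $H_K$ is constant, $S:=dW=dN_K+H_K\Id$ is a trace-free endomorphism of $T_p\Sg$. It is diagonalizable over $\rr$, so $\tr(S^2)\geq0$, with equality only if $S=0$. For small $|t|$ the differential $\Id+tS$ of $x+t\,W$ maps $T_p\Sg$ onto itself. Hence $x+t\,W$ is an immersion with unit normal $N$ and Jacobian
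\[
J_t=\det(\Id+tS)=1-\frac{t^2}{2}\tr(S^2)+O(t^3).
\]

Consider the admissible variation $x_t:=(x+t\,W)\circ\psi_t$ of Lemma~\ref{lem:cut}. The vector $\ptl_tx_t$ differs from $W\circ\psi_t$ by a tangent vector. So the volume formula of Lemma~\ref{lem:first}, applied at time $t$, gives
\[
V'(t)=\int_{\Sg_t}\ip{W,N}\,J_t\,d\Sg=\int_\Sg\ip{W,N}\,d\Sg+O(t^2)=O(t^2).
\]
Here we used that $J_t-1$ and the area of $\Sg\setminus\Sg_t$ are $O(t^2)$, and then \eqref{eq:mean}. Thus $V(t)=V(0)+O(t^3)$, and $A_K''(0)\geq0$ by Proposition~\ref{prop:stationary}\,(iii). On the other hand, $\var_KJ_t$ is positive, so
\begin{equation}
\label{eq:area}
A_K(t)=\int_{\Sg_t}\var_K\,J_t\,d\Sg\leq\int_\Sg\var_K\,J_t\,d\Sg=A_K(0)-\frac{t^2}{2}\int_\Sg\var_K\tr(S^2)\,d\Sg+O(t^3)
\end{equation}
for both signs of $t$. It follows that $0\leq A_K''(0)\leq-\int_\Sg\var_K\tr(S^2)\,d\Sg$, whence $S=0$. As $\Sg$ is connected, $W$ is constant. Therefore $x=p_0+\la N_K$ with $p_0:=W/H_K$ and $\la:=-1/H_K$. Since $N_K$ takes values in $\ptl K$, the theorem follows from Proposition~\ref{prop:stationary}\,(i).
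\end{proof}

\begin{remark}[The sign of $\la$]
We have $\la>0$ exactly when $V(\Sg)>0$, for instance when $N$ is the outer normal of a bounded region of $\cc$. The statement in \cite{rosales} has $\la>0$ and must be read with this orientation; its proof also produces $\la=-1/H_K$. The sign does not matter if $K$ is centrally symmetric, but in general the convention is needed. Indeed, the cap $\ptl(-K)\cap\overline{\cc}$ with its outer normal minimizes $A_{-K}$ for its volume \cite[Thm.~1.3]{crs}. Since $h_{-K}(w)=h_K(-w)$, the same cap with its inner normal is stable for $A_K$. Now take $n=1$ and $h_K(\cos\theta,\sin\theta)=1+\eps\cos3\theta$ with $0<\eps<1/8$. The radii of curvature of $K$ and $-K$ at the outer normal of angle $\theta$ are $1\mp8\eps\cos3\theta$. They are not proportional on any interval, so this cap lies in no $p_0+\la\,(\ptl K)$ with $\la>0$.
\end{remark}

\begin{remark}[The discarded strip]
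The term dropped in \eqref{eq:area} is the boundary term of \cite{rosales}. Let $\xi$ be the inner unit normal of $\ptl\cc$, let $\mathrm{II}$ be the corresponding second fundamental form, and let $r$ be the distance to $\ptl\Sg$ in $\Sg$. Differentiating $f(q,\rho(q,t),t)=0$ twice at $t=0$ gives $\ip{\nu,\xi}\,\ptl_t^2\rho=\mathrm{II}(W,W)$. This equals $\mathrm{II}(N_K,N_K)$ because $x$ is in the kernel of $\mathrm{II}$. Hence
\[
A_K''(0)=-\int_\Sg\var_K\tr(S^2)\,d\Sg-\int_{\ptl\Sg}\var_K\,\frac{\mathrm{II}(N_K,N_K)}{\ip{\nu,\xi}}\,d(\ptl\Sg).
\]
So stability also gives $\mathrm{II}(N_K,N_K)=0$ along $\ptl\Sg$, the additional fact used in \cite[Cor.~4.8]{rosales} for cones over strictly convex domains.
\end{remark}

\begin{remark}[Non-smooth cones]
We used the smoothness of $\ptl\cc$ only near $x(\ptl\Sg)$. Like the proof in \cite{rosales}, ours therefore applies to any open convex cone whose boundary is smooth there.
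\end{remark}

\end{document}
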